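# A short proof of the structure theorem for bi-rotary maps of negative prime power Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ding and Li determined $X/\mathrm O_p(X)$ when $X$ is the group of a bi-rotary map of Euler characteristic $-p^n$. We give a short, computer-free proof of their full result, covering the solvable case, the non-solvable case and the existence of examples.

## 1. Introduction

A bi-rotary map is determined by a finite group $X=\langle x,y\rangle$ with $|y|=2$, and every such triple $(X,x,y)$ defines one [3]. The map has type $(k,m)$, where $k=|x|$ and $m=|\langle y,y^x\rangle|=2|[x,y]|$. Its Euler characteristic is

$$\chi=|X|\left(\frac1k-\frac12+\frac1m\right).$$

Throughout we assume that $\chi=-p^n$ with $p$ prime and $n\ge1$. Let $G=X/\mathrm O_p(X)$, let $\rho,\tau$ be the images of $x,y$ in $G$, and put

$$\omega=[\rho,\tau]=\tau^\rho\tau,\qquad (\bar k,\bar m)=(|\rho|,\,2|\omega|).$$

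We write $\mathrm Z_j$ and $\mathrm D_j$ for the cyclic and dihedral groups of order $j$, and count $\mathrm Z_2^2$ as dihedral.

**Theorem A.** *Suppose that $G$ is solvable and non-abelian. Then $G=\langle a\rangle{:}(\langle b\rangle\times H)$, where $H$ is a Hall $\{2,3\}$-subgroup and $|a|,|b|,|H|$ are pairwise coprime. The generators can be chosen so that one row of the table holds, where $e,f\ge1$ and*

$$k_1=|\rho_0|,\qquad k_2=|b|,\qquad m_2=|a|,\qquad m_2'=|C_{\langle a\rangle}(a^{-1}\rho)|.$$

*Each row occurs for infinitely many maps.*

| Row | $H$ | $(\rho,\tau)$ | $(\bar k,\bar m)$ | Condition |
|---|---|---|---|---|
| 1 | $\mathrm Z_{k_1}=\langle\rho_0\rangle$ | $(ab\rho_0,\ \rho_0^{k_1/2})$ | $(k_1k_2m_2',\ 2m_2)$ | |
| 2 | $\mathrm Z_{k_1}\times \mathrm Z_2=\langle\rho_0\rangle\times\langle\tau_0\rangle$ | $(ab\rho_0,\ \tau_0)$ | $(k_1k_2m_2',\ 2m_2)$ | $p=2$ |
| 3 | $\mathrm D_{2\cdot3^e}=\langle c\rangle{:}\langle d\rangle$ | $(abc,\ d)$ | $(3^ek_2m_2',\ 2\cdot3^em_2)$ | $p=2$ |
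| 4 | as in row 3 | $(abcd,\ d)$ | $(2k_2,\ 2\cdot3^em_2)$ | $p\ne3$ |
| 5 | $\mathrm Z_{2^f}\times \mathrm D_{2\cdot3^e}=\langle d_1\rangle\times(\langle c\rangle{:}\langle d_2\rangle)$ | $(abcd_1,\ d_2)$ | $(2^f3^ek_2m_2',\ 2\cdot3^em_2)$ | $p=2$ |
| 6 | as in row 5 | $(abcd_1d_2,\ d_2)$ | $(2^fk_2m_2',\ 2\cdot3^em_2)$ | $p=2$ |
| 7 | $\mathrm Z_2^2{:}\mathrm Z_{3^e}=\langle d_1,d_2\rangle{:}\langle c\rangle$ | $(bc,\ d_1)$ | $(3^ek_2,\ 4)$ | $p\ne2$, $a=1$ |

Let $\mathsf{Num}$ consist of the powers $2^t\ge4$, the Mersenne primes and the Fermat primes.

**Theorem B.** *Suppose that $G$ is non-solvable. Let $R$ be its solvable radical and $D=G^{(\infty)}$. Then $G=(R\times D).\mathrm Z_f$ with $f\le2$ and $D\cong\mathrm{PSL}(2,q)$, and one of the following holds:*

- *(i) $p>2$, $f=1$, $R$ is cyclic of odd order, and either $q=p^t$ or $q=2p^t\pm1$ is prime;*
- *(ii) $p=2$, $f=1$ and $q\in\mathsf{Num}$;*
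- *(iii) $p=2$, $f=2$, $G=R\times(\mathrm{PSL}(2,q).\mathrm Z_2)$ and $q\in\mathsf{Num}$;*
- *(iv) $p=2$, $f=2$, $\mathrm O_2(G/D)=1$ and $q\in\mathsf{Num}$.*

*Each case occurs.*

### Previous work

Breda d'Azevedo, Catalano and Širáň [3] classified the bi-rotary maps with $\chi=-p$. Theorems A and B are Theorems 1.1 and 1.2 of Chen, Ding and Li [4], whose proof is the only one I know of. Gill [8] and Conder, Gill and Širáň [5] obtained analogues for orientably regular and non-orientable regular maps.

We use three ideas from this literature. The Euler formula restricts the Sylow subgroups [6]. The restriction passes to normal subgroups and quotients [4, 8]. The generalized Fitting subgroup is a convenient way to exploit it [5, 8].

### What is new

The contribution is the proof.

- **Solvable case.** The proof in [4] applies a theorem on groups with metacyclic Sylow subgroups, classifies the possible $H$, removes two families using Magma, and then classifies generating pairs. We need none of these steps. An observation about reflections (Lemma 2) isolates row 7. In all other cases $G=\langle\omega\rangle{:}C_G(\tau)$, and rows 1–6 come from splitting $\rho$ into its components.
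- **Non-solvable case.** One containment (Lemma 3(b)) gives the product $R\times D$. One inequality replaces the centralizer computations in $\mathrm{P\Sigma L}(2,q)$ and the case analysis of almost simple groups in [4].
- **Examples.** All are checked by hand.

As in [4], the classification of finite simple groups is used once, in Lemma 4. No result of [4] is assumed.

## 2. Three lemmas

From now on $G$ is non-abelian, so $|\tau|=2$. Note that $\mathrm O_p(G)=1$ and that $\tau$ inverts $\omega$.

Call a prime $r$ *wild* for a group $K$ if the Sylow $r$-subgroups of $K$ are neither cyclic nor dihedral. Say that $K$ is *covered* by subgroups $V$ and $F$ if each is cyclic or dihedral and

$$|K|_{p'}\ \text{ divides }\ \operatorname{lcm}(|V|,|F|).$$

Equivalently, for each prime $r\neq p$, one of $V,F$ contains a Sylow $r$-subgroup of $K$. In that case only $p$ can be wild for $K$ or for any section of $K$.

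If $N\trianglelefteq K$, then both $|N:N\cap V|=|NV:V|$ and $|K:NV|$ divide $|K:V|$, and likewise for $F$. Hence $N$ is covered by its intersections with $V$ and $F$, and $K/N$ is covered by their images.

**Lemma 1.** *The group $G$ is covered by $V=\langle\rho\rangle$ and $F=\langle\tau,\tau^\rho\rangle$. If $p$ is odd, then $G=G'\langle\rho\rangle$.*

*Proof.* As $m$ is even, a common divisor of the indices $|X|/k$ and $|X|/m$ divides $|X|/2$, and hence divides $\chi$. So $X$ is covered by $\langle x\rangle$ and $\langle y,y^x\rangle$, which gives the first claim.

Suppose that $Y=X'\langle x\rangle$ is a proper subgroup of $X$. Then it has index 2. The elements $x,x^y\in Y$ have the same order, and hence the same sign in the regular representation of $Y$. So $[x,y]=x^{-1}x^y$ is an even permutation of $Y$, which means that $|Y|-|Y|/|[x,y]|$ is even. Therefore

$$\chi=2\,|Y:\langle x\rangle|-\bigl(|Y|-|Y|/|[x,y]|\bigr)$$

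is even, and $p=2$. ∎

**Lemma 2.** *Let $p$ be odd, and let $N\trianglelefteq G$ have non-cyclic Sylow 2-subgroups. Then $|G:F|$ is odd and $F\le N$. In particular, $G/N=\langle\rho N\rangle$ has odd order.*

*Proof.* The Sylow 2-subgroups of $G$ are non-cyclic, so $F$ contains one of them, say $T$. The group $T\cap N$ is a Sylow 2-subgroup of $N$, so it does not lie in $\langle\omega\rangle$. Every element of $F\setminus\langle\omega\rangle$ is conjugate in $F$ to $\tau$ or to $\tau^\rho$. Hence $N$ contains all conjugates of $\tau$. ∎

Let $E$ be the layer of $G$, that is, the product of its subnormal quasisimple subgroups, and let $\mathrm{Fit}(G)$ be the Fitting subgroup. Recall [1, §31] that $E$ is perfect, that $E/Z(E)$ is a direct product of non-abelian simple groups, and that $C_G(E\,\mathrm{Fit}(G))\le\mathrm{Fit}(G)$.

**Lemma 3.** *One of the following holds:*

- *(a) $G$ is as in row 7 of Theorem A;*
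- *(b) $\mathrm{Fit}(G)$ is cyclic of order prime to $p$, and $C_G(E)'\le\mathrm{Fit}(G)$.*

*Proof.* Put $Q=\mathrm O_2(G)$. For every odd prime $r$, the group $\mathrm O_r(G)$ is cyclic. So if $Q$ is cyclic, then $\mathrm{Fit}(G)$ is a cyclic $p'$-group. Its automorphism group is abelian, so $G'$ centralizes it. Thus $C_G(E)'$ centralizes $E\,\mathrm{Fit}(G)$, and (b) holds.

Suppose that $Q$ is not cyclic. Then $p$ is odd, and Lemma 2 shows that $Q=F$ and that $G/Q=\langle\rho Q\rangle$ has odd order. The images of $\tau$ and $\tau^\rho$ form a basis of $Q/\Phi(Q)\cong \mathrm Z_2^2$. So $\rho$ acts on this quotient non-trivially and with odd order, hence with order 3. The three maximal subgroups of the dihedral group $Q$ are therefore conjugate. They are then all cyclic, which forces $Q\cong \mathrm Z_2^2$.

Now $C_Q(\rho)=1$, so $G=Q{:}\langle\rho\rangle$. Write $\rho=bc$, where $c$ is the 3-part of $\rho$. Then $b$ centralizes $Q$, and we have row 7 with $d_1=\tau$ and $d_2=\tau^\rho$. ∎

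## 3. The solvable case

Let $G$ be solvable, so that $E=1$. We may assume that Lemma 3(b) holds.

**Step 1: the decomposition.** The subgroup $U=\langle\omega\rangle$ lies in the cyclic group $\mathrm{Fit}(G)$, so it is normal in $G$ and has order prime to $p$. The generators $\rho,\tau$ commute modulo $U$, so $G'=U$.

The order of $U$ is odd. This is clear if $p=2$. If $p$ is odd, then $G/U$ is cyclic by Lemma 1, and $U/\langle\omega^2\rangle$ is central in $G/\langle\omega^2\rangle$ because it has order at most 2. So $G/\langle\omega^2\rangle$ is abelian, and $U=\langle\omega^2\rangle$.

Since $\tau$ inverts $U$, we have $C_U(\tau)=1$, and the $U$-conjugates of $\tau$ fill the coset $U\tau$. This coset contains all $G$-conjugates of $\tau$, because $U=G'$. Hence

$$G=U{:}A,\qquad\text{where }A=C_G(\tau)\cong G/G'\text{ is abelian.}$$

A prime dividing both $|U|$ and $|A|$ would be odd, different from $p$, and have non-cyclic Sylow subgroups. So $\gcd(|U|,|A|)=1$.

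**Step 2: the type.** Write $\rho=u\sigma$ with $u\in U$ and $\sigma\in A$. The subgroup $\langle u\rangle\langle\sigma,\tau\rangle$ contains $\rho$ and $\tau$, so $U=\langle u\rangle$ and $A=\langle\sigma,\tau\rangle$.

The element $\rho^{|\sigma|}$ lies in $C_U(\rho)=C_U(\sigma)$, so $|\rho|$ divides $|\sigma|\,|C_U(\sigma)|$. On the other hand, $[U,\sigma]$ has index $|C_U(\sigma)|$ in $U$. Modulo $[U,\sigma]$, the elements $u$ and $\sigma$ therefore commute and have coprime orders $|C_U(\sigma)|$ and $|\sigma|$. Thus

$$(\bar k,\bar m)=\bigl(|\sigma|\,|C_U(\sigma)|,\ 2|U|\bigr).\tag{1}$$

**Step 3: the table.** Write $u=ac$, where $c$ is the 3-part of $u$. Write $\sigma=b\rho_0$, where $\rho_0$ is the $\{2,3\}$-part of $\sigma$. Put $B=\langle\rho_0,\tau\rangle$ and $H=\langle c\rangle{:}B$. As $\operatorname{Aut}\langle c\rangle$ is a $\{2,3\}$-group, $b$ centralizes $c$. Hence

$$G=\langle a\rangle{:}(\langle b\rangle\times H),\qquad \rho=abc\rho_0,$$

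and $|a|,|b|,|H|$ are pairwise coprime.

If $c=1$, we are in row 1 or row 2, according as $\tau\in\langle\rho_0\rangle$ or not.

If $|c|=3^e>1$, then $p\ne3$, and $B$ is a 2-group by coprimality. So $\rho_0$ centralizes or inverts $c$. Let $d_1$ be whichever of $\rho_0$ and $\rho_0\tau$ centralizes $c$. Then

$$H=\langle d_1\rangle\times(\langle c\rangle{:}\langle\tau\rangle),\qquad \rho=abcd_1\ \text{ or }\ abcd_1\tau .$$

This gives rows 3 and 4 if $d_1=1$, and rows 5 and 6 otherwise.

The types follow from (1). Indeed $|\sigma|=k_2|\rho_0|$, and $|C_U(\sigma)|$ equals $3^em_2'$ in rows 3 and 5 and $m_2'$ in the other rows. In row 4 we have $m_2'=1$, since $\tau=\rho_0$ is a power of $\sigma$ and inverts $a$.

Finally, if $p$ is odd, then $A=\langle\sigma\rangle$ by Lemma 1, so $\tau\in\langle\rho_0\rangle$. This excludes rows 2, 3, 5 and 6. Theorem A is proved, apart from the examples in Section 5. ∎

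## 4. The non-solvable case

We use the following standard facts about $S=\mathrm{PSL}(2,q)$, where $q=\ell^t\ge4$, $\ell$ is prime and $\delta=\gcd(2,q-1)$. See [10, II.8 and V.25] and [12, §3.3].

- **(P1)** $|S|=q(q^2-1)/\delta$, and $S$ contains $\mathrm Z_2^2$ and $\mathrm Z_3$. Its Sylow $\ell$-subgroups are elementary abelian. Every element order divides $\ell$, $(q-1)/\delta$ or $(q+1)/\delta$.
- **(P2)** $\operatorname{Aut}S=\mathrm{P\Gamma L}(2,q)$ and $\operatorname{Out}S\cong \mathrm Z_\delta\times \mathrm Z_t$.
- **(P3)** The perfect central extensions of these groups with non-trivial centre are $\mathrm{SL}(2,q)$ with $q$ odd, $3.\mathrm A_6$ and $6.\mathrm A_6$. In each of them, every prime dividing the order of the centre is wild, since $\mathrm Q_8\le \mathrm{SL}(2,q)$ and $\mathrm Z_3^2\le \mathrm A_6$.

**Lemma 4.** *A covered non-abelian simple group $S$ is isomorphic to $\mathrm{PSL}(2,q)$, where $q\ge4$ is a power of $p$ or a prime of the form $2p^t\pm1$.*

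*Proof.* By the classification, a non-abelian simple group not isomorphic to $\mathrm{PSL}(2,q)$, $\mathrm A_7$, $\mathrm J_1$ or $\mathrm{Sz}(q)$ has two wild primes. Here is the check, using the standard subgroups described in [7, 9, 12].

- The primes 2 and 3 are wild for the alternating groups of degree at least 8 and for the sporadic groups other than $\mathrm J_1$.
- For the remaining groups of Lie type, the characteristic is wild.
- In odd characteristic, 2 is also wild. The Ree groups contain $\mathrm Z_2^3$, and in the other groups two opposite long root subgroups generate $\mathrm{SL}(2,q)\ge \mathrm Q_8$.
- In characteristic 2, some odd prime is also wild. In $\mathrm{PSL}(3,q)$ with $q\ge8$, and in $\mathrm{PSU}(3,q)$ with $q\ge4$, the diagonal torus $\mathrm Z_{q\mp1}\times \mathrm Z_{(q\mp1)/\gcd(3,q\mp1)}$ is non-cyclic of odd order. The other groups contain $\mathrm Z_3^2$: we have $\mathrm A_6\le \mathrm{PSL}(3,4)$ and $\mathrm{PSL}(3,3)\le{}^2\mathrm F_4(q)'$, and the rest contain $\mathrm{SL}(2,2)\times\mathrm{SL}(2,2)$, from a suitable pair of orthogonal roots.

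So $S$ is one of the four listed types. Let $V_0,F_0$ cover $S$. Each of $|V_0|,|F_0|$ is an element order or twice an element order.

If $S=\mathrm A_7$, then 3 is wild, so $p=3$. Element orders are at most 7, but $|S|_{3'}=280>14^2$.

If $S=\mathrm J_1$, then $p=2$. Element orders are at most 19, but $|S|_{2'}=21945>38^2$.

If $S=\mathrm{Sz}(q)$, then $p=2$. The three numbers $q-1$ and $q\pm\sqrt{2q}+1$ are pairwise coprime odd divisors of $|S|$ greater than 1, and every odd element order divides one of them [11, XI.3]. So one of the three is coprime to $|V_0||F_0|$, a contradiction.

Thus $S\cong\mathrm{PSL}(2,q)$. Suppose that $q$ is not a power of $p$. Then the characteristic is not wild, so $q$ is prime or $q=4$. As $\mathrm{PSL}(2,4)\cong\mathrm{PSL}(2,5)$, we may assume that $q\ge5$ is a prime different from $p$.

By (P1), each of $|V_0|,|F_0|$ divides $2q$, $q-1$ or $q+1$. One of them is divisible by $q$, so their least common multiple divides $q(q+\varepsilon)$ for some $\varepsilon=\pm1$. Hence $(q-\varepsilon)/2=|S|/(q(q+\varepsilon))$ is a power of $p$. ∎

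Now let $G$ be non-solvable, so that Lemma 3(b) holds.

**Step 1: the product $R\times D$.** By Lemma 3(b), the group $C_G(E)$ is solvable, so $E\ne1$. Each simple factor of $E/Z(E)$ is covered, and so is given by Lemma 4. There is only one factor, since otherwise $\mathrm Z_2^4$ and $\mathrm Z_3^2$ would make both 2 and 3 wild.

The centre $Z(E)\le\mathrm{Fit}(G)$ has order prime to $p$, so it is trivial by (P3). Thus $E\cong\mathrm{PSL}(2,q)$ with $q$ as in Lemma 4. For $p=2$ this says that $q\in\mathsf{Num}$.

Since $[R,E]\le R\cap E=1$, we have $R=C_G(E)$. So $G/(R\times E)$ embeds in the abelian group $\operatorname{Out}E$, and $D=E$. Put $f=|G:RD|$.

If $p$ is odd, then Lemma 2 shows that $G/D=\langle\rho D\rangle$ has odd order. In that case $R$ is cyclic of odd order and $f$ is odd.

**Step 2: $f\le2$.** This is clear from (P2) if $q$ is prime, so let $q=p^t$. The element $\rho$ acts on $D$ as an element of $\mathrm{P\Gamma L}(2,q)$. Let its associated field automorphism have order $h$ and fixed field $\mathbb F_{q_0}$, so that $q=q_0^h$ and $h$ divides $f$. We claim that

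$$q_0^h-1\le\delta(q_0+1).\tag{2}$$

The group $D$ is covered by $V\cap D$ and $F\cap D$. By (P1), we have $|D|_{p'}=(q^2-1)/\delta$ and $|F\cap D|_{p'}\le q+1$. So $\langle\rho\rangle\cap D$ contains a $p'$-element $g$ of order at least $(q-1)/\delta$.

Let $M$ be a matrix representing $g$, and let $\lambda$ be the ratio of its eigenvalues. Then $\lambda$ has multiplicative order $|g|$. The quantity

$$\lambda+\lambda^{-1}+2=(\operatorname{tr}M)^2/\det M$$

is unchanged by scaling or conjugating $M$. As $\rho$ centralizes $g$, this quantity lies in $\mathbb F_{q_0}$. Hence $\lambda^{q_0}=\lambda^{\pm1}$ and $|g|\le q_0+1$, which proves (2).

If $p$ is odd, then $h$ is odd and $q_0\ge3$, so (2) forces $h=1$. Then $G/RD=\langle\rho RD\rangle$ embeds in $\mathrm{PGL}(2,q)/\mathrm{PSL}(2,q)\cong \mathrm Z_2$. As $f$ is odd, $f=1$, and (i) holds.

If $p=2$, then (2) forces $q=4$ or $h=1$. In the first case $|\operatorname{Out}D|=2$. In the second, $\rho$ induces an inner automorphism of $D$, so $G/RD$ is generated by the image of $\tau$. Either way $f\le2$.

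**Step 3: the cases for $p=2$.** If $f=1$, we have (ii). Let $f=2$, and write $\mathrm O_2(G/D)=N/D$. If $N=D$, we have (iv).

Otherwise, note that $N/D$ meets $RD/D\cong R$ trivially, since $\mathrm O_2(R)\le \mathrm O_2(G)=1$. So $|N:D|=2$ and $N\cap R=1$. Hence $G=R\times N$, which is (iii). Theorem B is proved, apart from the examples. ∎

## 5. All cases occur

**Rows 1 and 4.** Let $v,j>1$ be odd and coprime. Let $X=\mathrm D_{2v}\times \mathrm Z_j=(\langle g\rangle{:}\langle y\rangle)\times\langle z\rangle$ and $x=gyz$. Then $X=\langle x,y\rangle$, the type is $(2j,2v)$, and $\chi=v+j-vj$.

For odd $n$, the integer $(7^n+3)/2$ is coprime to 42. Taking $\{v,j\}=\{3,(7^n+3)/2\}$ gives $\chi=-7^n$ and $G=X$. This is row 1 if $j=3$, and row 4 if $v=3$.

**Row 7.** For odd $n$, the number $k=5^n+4$ is an odd multiple of 3. Let $X=\mathrm Z_2^2{:}\langle x\rangle$, where $|x|=k$ and $x$ acts with order 3, and let $1\ne y\in \mathrm Z_2^2$. The type is $(k,4)$, so $\chi=4-k=-5^n$ and $G=X$.

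Both families have analogues among the regular maps of negative prime Euler characteristic [2].

**Rows 2, 3, 5 and 6.** Let $v>1$ and $w\ge1$ be odd and coprime. Let

$$X=\mathrm Z_w{:}\mathrm D_{8v}=\langle z\rangle{:}(\langle g\rangle{:}\langle y\rangle),$$

where both $g$ and $y$ invert $z$, and put $x=zg$. Then $x^2=g^2$ and $[x,y]=z^2g^{-2}$. So $X=\langle x,y\rangle$, the type is $(4v,4vw)$, and

$$\chi=2-2w(2v-1).$$

This equals $-2^{i+1}$ when $w(2v-1)=2^i+1$.

Here $G=\mathrm Z_{vw}{:}A$, where $A\cong \mathrm Z_2$ if $w=1$ and $A\cong \mathrm Z_2^2$ otherwise. The element $\rho$ centralizes $\mathrm Z_v$ and inverts $\mathrm Z_w$. Step 3 of Section 3 now identifies the row for each of the following choices.

| $v$ | $w$ | $i>0$ | Divisibility by 3 | Row |
|---|---|---|---|---|
| $5$ | $(2^i+1)/9$ | $i\equiv15 \pmod{18}$ | neither $v$ nor $w$ | 2 |
| $2^{i-1}+1$ | $1$ | $i$ even | $v$ | 3 |
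| $3$ | $(2^i+1)/5$ | $i\equiv2\pmod 4$, $i\ge6$ | $v$ | 5 |
| $5$ | $(2^i+1)/9$ | $i\equiv9\pmod{18}$ | $w$ | 6 |

**Cases (i) and (ii).** These two examples are known [3, 4]. The images $x,y$ of

$$\begin{pmatrix}0&-1\\1&1\end{pmatrix},\qquad\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$

generate $\mathrm{PSL}(2,q)$ for $q$ prime, and have orders 3 and 2. The commutator of the two matrices has trace 3, so $[x,y]$ has order 4 when $q=7$ and order 5 when $q=5$. The first gives $\chi=56-84+21=-7$, which is case (i). The second gives $\chi=20-30+6=-4$, which is case (ii).

**Cases (iii) and (iv).** Let $w$ be coprime to 30. Let $X=\langle z\rangle{:}\mathrm S_5$, where $|z|=w$, even permutations centralize $z$, and odd permutations invert it. Put $x=z\,(1\,2\,3\,4\,5)$ and $y=(1\,2)$.

Then $X=\langle x,y\rangle$, the type is $(5w,6w)$, and $\chi=44-60w$. Moreover $\mathrm O_2(X)=1$, the radical is $\langle z\rangle$, and $X^{(\infty)}=\mathrm A_5$.

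- For $w=1$ we get $\chi=-2^4$ and $G=\mathrm S_5=\mathrm{PSL}(2,5).\mathrm Z_2$, which is case (iii).
- For $w=1093$ we get $\chi=-2^{16}$ and $G/D\cong \mathrm D_{2\cdot1093}$, which is case (iv).

This completes the proofs of Theorems A and B. ∎
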